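\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fR{\mathbf{R}}
\newcommand\fC{\mathbf{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[Parabolic equations with non-smooth symbols]{Maximal $L_q(L_p)$-regularity for parabolic equations with non-smooth symbols: a Wiener lemma approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
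We study the equation or system
$$
u_t=\cA(t)u-\lambda u+f,\quad (t,x)\in\fR^{d+1},
$$
where $\cA(t)$ is a pseudo-differential operator of order $\gamma>0$. Its symbol $\psi(t,\xi)$ is measurable in $t$ and, in a scale invariant sense, uniformly continuous in $\xi$. Neither derivatives nor a rate of continuity are required. We find a necessary and sufficient condition for the estimate
$$
\|u_t\|_{\bL}+\|(-\Delta)^{\gamma/2}u\|_{\bL}+\lambda\|u\|_{\bL}\leq N\|f\|_{\bL}
$$
to hold on an open range of weighted $L_q(L_p)$-spaces $\bL$. For elliptic symbols with $n$ derivatives the exact range is $|1/p-1/2|<n/d$. Counterexamples show that continuity cannot be dropped and that the range cannot be closed.
\end{abstract}

\maketitle

\section{Introduction}

Wiener's lemma \cite{Wi} can be read as an extrapolation principle: a convolution operator which is bounded on $\ell_1$ and invertible on $\ell_2$ is invertible on $\ell_1$. Its counterparts for Fourier multipliers on $L_p$ go back to H\"ormander \cite{Ho}, and their limitations were found in \cite{WP,Ig,Za}.

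Here we prove a principle of this kind for the equation
\begin{equation}\label{eqn}
u_t=\cA u-\lambda u+f,\quad (t,x)\in\fR^{d+1},
\end{equation}
where $\cA(t)$ has a symbol $\psi(t,\xi)$ of order $\gamma>0$ which is only measurable in $t$. Write $\Lambda=(-\Delta)^{\gamma/2}$, and let $\bL$ be $L_q(\fR,L_p)$ or a weighted version of it. The goal is unique solvability together with
\begin{equation}\label{est}
\|u_t\|_{\bL}+\|\Lambda u\|_{\bL}+\lambda\|u\|_{\bL}\leq N\|f\|_{\bL},
\end{equation}
with $N$ independent of $\lambda>0$. Kim, Kim and Lim \cite[Theorem 2.4]{KKL} obtained this, without weights and for all $p,q\in(1,\infty)$, under the conditions
\begin{equation}\label{ell}
\Re[\psi(t,\xi)]\leq-\kappa|\xi|^\gamma,
\end{equation}
\begin{equation}\label{der}
|D^\alpha_\xi\psi(t,\xi)|\leq K|\xi|^{\gamma-|\alpha|},\quad \xi\neq0,\quad |\alpha|\leq n,
\end{equation}
with $n=\lfloor d/2\rfloor+1$.

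We replace \eqref{der} by uniform continuity in $\xi$ and characterize \eqref{est}. On an open range of spaces containing $L_2(\fR^{d+1})$, it holds if and only if
\begin{itemize}
\item solutions of $y'=\psi(t,\xi)y$ decay exponentially at a rate comparable to $|\xi|^\gamma$, and
\item $\|\cA u\|_{\bL}\leq N(\|u_t\|_{\bL}+\|\Lambda u\|_{\bL})$ on the same range.
\end{itemize}
Systems, sign-changing symbols and Muckenhoupt weights in $t$ and in $x$ are allowed. Thus a multiplier theorem for continuous symbols, valid on an open range, automatically yields a parabolic theorem on that range. In particular, \eqref{ell} and \eqref{der} guarantee \eqref{est} in $L_q(\fR,L_p)$ precisely when $|1/p-1/2|<n/d$. The least number of derivatives that works for all $p$ is therefore $\lceil d/2\rceil$.

One would like the two conditions above to suffice with no continuity at all, or at least in a single space instead of an open range. We show that both statements are false, even for real symbols such that all the frozen operators $\cA(t_0)$ satisfy \eqref{est} with one constant. For discontinuous symbols we prove \eqref{est} under a bound on the oscillation, and this bound is sharp up to a constant factor.

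The proofs use no kernel estimates for $\cA(t)$. We regard
$$
(\partial_t-\cA+\lambda)(\partial_t+\Lambda+\lambda)^{-1}
$$
as a Fourier multiplier in $x$ whose values are operators in $t$. We restrict it to a lacunary sequence of small balls and freeze $\xi$ at their centers. The frozen multiplier has an inverse whose bound does not depend on the size of the balls. The error is bounded in $\bL$ and small in $L_2$, hence small in all intermediate spaces, and a Neumann series finishes the argument.

The localization is the one in Wiener's proof, and gaining smallness of scalar multipliers by interpolation with $L_2$ is an idea from \cite{Ho}. Square functions combined with the maximal function in time were used for measurable coefficients by Gallarati and Veraar \cite{GV}. Our counterexamples are time-dependent versions of the Wiener--Pitt phenomenon \cite{WP}, which was carried over to $L_p$-multipliers by Igari \cite{Ig} and Zafran \cite{Za}.

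Let us compare with related work. Weighted estimates for differential operators and systems with coefficients measurable in time are given in \cite{DK,GV,GV2}. The abstract criterion in \cite{GV} assumes $R$-boundedness of integral operators built from the evolution family, while our conditions concern $\cA$ itself and an ordinary differential equation. Choi and Kim \cite{CK} extended \cite{KKL} to weighted spaces, using at least $\lfloor d/2\rfloor+2$ derivatives. For their mixed-norm theorem we need at least one derivative fewer, and the number no longer depends on the time weight. We do not consider their non-product weights. Dong and Ryu \cite{DR} treated operators of order $\gamma\in(0,2)$ given by general L\'evy measures. They proved $L_p$-estimates for all $d$ and weighted mixed-norm estimates for $d=1<\gamma$, and they left the weighted case $d=\gamma=1$ open. Corollary \ref{levy} covers that case, and gives time-weighted mixed norms in every dimension.

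Section 2 contains the statements and examples. The Wiener lemma is proved in Section 3, and the positive results are derived from it in Section 4. Sections 5 and 6 are devoted to the counterexamples.

The following notation is used throughout. Functions take values in $\fC^\ell$, and $|\cdot|$ is the operator norm on matrices. The Fourier transform in $x$ and its inverse are $\hat g$ and $\check g$. We put $m(D)g=(m\hat g)^\vee$ and denote the norm of $m(D)$ on $L_p=L_p(\fR^d)$ by $\|m\|_{M_p}$. Also
$$
\sigma_p:=|1/p-1/2|,\qquad p':=p/(p-1).
$$
The Hardy--Littlewood maximal operators in $t$ and $x$ are $\cM_t$ and $\cM_x$, the Muckenhoupt classes are $A_p$, and $B_r(\xi)$ is an open ball. We fix real functions $\phi\in C_0^\infty(\{1/2<|\xi|<2\})$ and $\Phi\in C_0^\infty(\fR^d\setminus\{0\})$ such that $\sum_{j\in\bZ}\phi(2^{-j}\xi)=1$ for $\xi\ne0$ and $\Phi=1$ on $\{1/4\leq|\xi|\leq4\}$. We also fix a smooth $\zeta$ on $\fR$ with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[0,\infty)$. Constants $N$ may change from line to line and may always depend on $d,\ell,\gamma$.

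\section{Main results}

Throughout, $\psi(t,\xi)$ is a Borel function with values in the $\ell\times\ell$ complex matrices,
\begin{equation}\label{order}
|\psi(t,\xi)|\leq K|\xi|^\gamma,
\end{equation}
and $\cA(t)=\psi(t,D)$. Let $U(t,s,\xi)$ solve $\partial_tU=\psi(t,\xi)U$ with $U(s,s,\xi)=I$.

\begin{assumption}\label{par}
There is $\kappa\in(0,1]$ such that
$$
|U(t,s,\xi)|\leq\kappa^{-1}e^{-\kappa(t-s)|\xi|^\gamma},\quad t\geq s,\quad \xi\neq0.
$$
\end{assumption}

For $\ell=1$ we have $U=\exp\int_s^t\psi(r,\xi)dr$, so this is an averaged form of \eqref{ell}. Continuity in $\xi$ is also measured on average. For $0<\delta\leq1/2$ put
$$
\omega(\delta):=\sup_{t\in\fR,\ \xi\ne0,\ |\xi-\eta|\leq\delta|\xi|}
\Big(|\xi|^{-\gamma}\int_t^{t+|\xi|^{-\gamma}}|\psi(r,\xi)-\psi(r,\eta)|^2dr\Big)^{1/2}.
$$
Note that $\omega(\delta)$ is at most the supremum of $|\xi|^{-\gamma}|\psi(t,\xi)-\psi(t,\eta)|$ over the same set.

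An \emph{admissible space} is a space $\bL=L_q(\fR,w;L_p(v))$, where $p,q\in(1,\infty)$, $w\in A_q(\fR)$ and $v\in A_p(\fR^d)$. Its norm is $\|w^{1/q}v^{1/p}f\|_{L_q(\fR,L_p)}$. For $0\leq\theta\leq1$ define $\bL_\theta$ by
\begin{equation}\label{scale}
\begin{gathered}
\|f\|_{\bL_\theta}=\|(w^{1/q}v^{1/p})^\theta f\|_{L_{q_\theta}(\fR,L_{p_\theta})},\\
\frac1{p_\theta}=\frac{1-\theta}2+\frac\theta p,\qquad \frac1{q_\theta}=\frac{1-\theta}2+\frac\theta q.
\end{gathered}
\end{equation}
These spaces are admissible by H\"older's inequality. They join $\bL_0=L_2(\fR^{d+1})$ to $\bL_1=\bL$, and $(\bL_\theta)_{\theta'}=\bL_{\theta\theta'}$.

Let $\cD$ be the set of Schwartz functions on $\fR^{d+1}$ whose spatial Fourier transform vanishes for all small and all large $|\xi|$. Let $\bH(\bL)$ be the Banach space of $u\in\bL$ with $u_t,\Lambda u\in\bL$, where $u_t$ and $\Lambda u$ are defined by duality with $\cD$. The set $\cD$ is dense in $\bL$ and in $\bH(\bL)$. Indeed, the operators $\sum_{|j|\leq k}\phi(2^{-j}D)$ composed with mollifiers in $t$ tend strongly to the identity in both spaces, and each of them maps $\bL$ boundedly into $\bH(\bL)$ and $C_0^\infty$ into $\cD$. By \eqref{order}, $\cA$ maps $\bH(\bL_0)$ into $\bL_0$.

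\begin{defn}\label{def}
(i) $\cA$ is \emph{bounded in} $\bL$, with constant $K_1\geq1$, if
$$
\|\cA u\|_{\bL}\leq K_1(\|u_t\|_{\bL}+\|\Lambda u\|_{\bL}),\quad u\in\bH(\bL)\cap\bH(\bL_0).
$$
In this case $\cA$ is extended to $\bH(\bL)$ by continuity.

(ii) The \emph{a priori estimate holds in} $\bL$ if there is $N$ such that \eqref{est} holds whenever $\lambda>0$, $u\in\bH(\bL_0)$ and $f:=u_t-\cA u+\lambda u\in\bL$.

(iii) $\cA$ has \emph{maximal regularity in} $\bL$ if (i) and (ii) hold and, for all $\lambda>0$ and $f\in\bL$, equation \eqref{eqn} has a unique solution $u\in\bH(\bL)$, which satisfies \eqref{est} with $N$ independent of $\lambda$ and $f$.
\end{defn}

Property (i) holds, for example, if the multipliers $|\xi|^{-\gamma}\psi(t,\xi)$ are bounded on $L_p(v)$ uniformly in $t$. Our main result is the following.

\begin{thm}\label{main}
Suppose that $\omega(0+)=0$, and let $\bL$ be admissible. The following statements are equivalent.

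(i) The a priori estimate holds in $\bL_\theta$ for every $\theta\in[0,1)$.

(ii) Assumption \ref{par} holds, and $\cA$ is bounded in $\bL_\theta$ for every $\theta\in[0,1)$.

(iii) $\cA$ has maximal regularity in $\bL_\theta$ for every $\theta\in[0,1)$.
\end{thm}

Sufficiency has a quantitative form which also applies to discontinuous symbols.

\begin{thm}\label{quant}
Let Assumption \ref{par} hold, and let $\cA$ be bounded in an admissible space $\bL$ with constant $K_1$. There is $c=c(K,\kappa,\bL)>0$ such that if $\theta\in[0,1)$ and
\begin{equation}\label{small}
\omega(\delta)^{1-\theta}K_1^\theta\leq c
\end{equation}
for some $\delta\in(0,1/2]$, then $\cA$ has maximal regularity in $\bL_\theta$, with $N=N(K,\kappa,\bL,K_1,\theta,\delta)$.
\end{thm}

\begin{corollary}\label{mult}
Let Assumption \ref{par} hold and $\omega(0+)=0$. Suppose that $\sup_t\||\xi|^{-\gamma}\psi(t,\xi)\|_{M_r}<\infty$ for some $r\in[1,\infty]$. Then $\cA$ has maximal regularity in $L_q(\fR,w;L_p)$ whenever $\sigma_p<\sigma_r$, $q\in(1,\infty)$ and $w\in A_q$.
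\end{corollary}

For differentiable symbols we obtain the exact range of exponents.

\begin{thm}\label{range}
Let $n\geq1$ be an integer and $p,q\in(1,\infty)$.

(i) Let Assumption \ref{par} and \eqref{der} hold, and let $w\in A_q$. Then $\cA$ has maximal regularity in $L_q(\fR,w;L_p(v))$ in each of the two cases
$$
\text{(a) } v=1,\ \ \sigma_p<n/d;\qquad\quad \text{(b) } d/2<n\leq d,\ \ p>d/n,\ \ v\in A_{pn/d}.
$$

(ii) If $\sigma_p\geq n/d$, there is a real scalar symbol satisfying \eqref{ell} and \eqref{der} for which the a priori estimate fails in $L_q(\fR,L_p)$.
\end{thm}

Put $r_v=\sup\{r\in(1,2]:v\in A_{p/r}\}$ and $r_w=\sup\{r\in(1,2]:w\in A_{q/r}\}$. Case (b) applies with $n=\lfloor d/r_v\rfloor+1$, whereas \cite{CK} requires $n=\max\{\lfloor d/r_v\rfloor,\lfloor d/r_w\rfloor\}+2$.

The next result shows that the remaining restrictions in Theorems \ref{main} and \ref{quant} are needed.

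\begin{thm}\label{counter}
Let $p,q\in(1,\infty)$, $p\neq2$ and $0<s<d\sigma_p$. There is $N_0$ such that for all small $\varepsilon>0$ there exist real scalar symbols $\psi_i=-|\xi|^\gamma(1+m_i(t,\xi))$, $i=1,2$, even in $\xi$, with the following properties.

(i) $|m_i|\leq\varepsilon$ and $\sup_t\|m_i(t,\cdot)\|_{M_p}\leq N_0$.

(ii) The time-independent operators $\psi_i(t_0,D)$ have maximal regularity in $L_q(\fR,L_p)$, uniformly in $t_0\in\fR$.

(iii) The a priori estimate for $\psi_i(t,D)$ fails in $L_q(\fR,L_p)$, even if $\lambda>0$ is fixed.

(iv) $\sup_t\|m_1(t,\cdot)\|_{M_r}\leq N_0\varepsilon^{1-\sigma_r/\sigma_p}$ for all $r\in[1,\infty]$.

(v) $\sup_{t\in\fR,\rho>0}\|\phi\, m_2(t,\rho\,\cdot)\|_{C^s}<\infty$.
\end{thm}

\begin{remark}
The symbol $\psi_2$ has $\omega(0+)=0$. Hence Assumption \ref{par} and boundedness in $\bL$ do not give the estimate in $\bL$ itself, even for H\"older continuous symbols.

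The operator $\psi_1(t,D)$ is bounded in every unweighted admissible space, so continuity cannot be removed from Theorem \ref{main}. More precisely, take $q=2$ and choose $\bL=L_2(\fR,L_r)$ and $\theta\in(0,1)$ with $\bL_\theta=L_2(\fR,L_p)$. Then $\omega(0+)\leq2\varepsilon$, and we may take $K_1=(1+N_0)\varepsilon^{1-1/\theta}$. Thus $\omega(0+)^{1-\theta}K_1^\theta\leq2(1+N_0)$. However small the oscillation is, \eqref{small} can therefore be improved only in the value of $c$.
\end{remark}

\begin{example}
(i) Let $a_k(t)$ be real, measurable and uniformly bounded, and let $y_k\in\fR^d$ be arbitrary. Corollary \ref{mult} applies with $r=1$ to
$$
\psi(t,\xi)=-|\xi|^\gamma\Big(1+i\phi(\xi)\sum_{k\geq1}k^{-2}a_k(t)\cos(y_k\cdot\xi)\Big).
$$
Such a symbol need not satisfy any H\"older or Dini condition.

(ii) For any real $a$, the symbol
$$
\psi(t,\xi)=-|\xi|^\gamma\Big(1+a\sum_{j\in\bZ}\phi(2^{-j}\xi)\cos(2^{j\gamma}t)\Big)
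$$
satisfies Assumption \ref{par}, since the time integrals of its oscillating part are bounded. By Theorem \ref{range} with $n=d$, it has maximal regularity in every admissible space. It changes sign if $|a|>1$.

(iii) Let $\gamma$ be an integer and $\cA(t)=\sum_{|\alpha|=\gamma}a^\alpha(t)D^\alpha$, with bounded measurable matrix coefficients. This system has maximal regularity in every admissible space if and only if Assumption \ref{par} holds.
\end{example}

Finally we turn to the operators of \cite{DR}. Let $\gamma\in(0,2)$, and let $\nu_t$ be measures on $\fR^d\setminus\{0\}$, measurable in $t$, with $\nu_t(\{|y|\geq r\})\leq K'r^{-\gamma}$ for all $r>0$. If $\gamma=1$, assume also that $\int_{r_1\leq|y|\leq r_2}y\,\nu_t(dy)=0$ for $0<r_1<r_2$. Put
\begin{equation}\label{LK}
\psi(t,\xi)=\int\big(e^{i\xi\cdot y}-1-i\xi\cdot y\,(1_{\gamma>1}+1_{\gamma=1}1_{|y|\leq1})\big)\nu_t(dy).
\end{equation}

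\begin{corollary}\label{levy}
Suppose that the symbol \eqref{LK} satisfies Assumption \ref{par}. Then $\cA$ has maximal regularity in $L_q(\fR,w;L_p)$ for all $p,q\in(1,\infty)$ and $w\in A_q$. If $d=\gamma=1$, it has maximal regularity in every admissible space.
\end{corollary}

The nondegeneracy condition $\int_{|\xi\cdot y|\leq1}|\xi\cdot y|^2\nu_t(dy)\geq N^{-1}|\xi|^\gamma$ of \cite{DR} implies \eqref{ell}, and hence Assumption \ref{par}. The papers \cite{CK,DR} work with zero initial data. Our solutions vanish for $t<0$ whenever $f$ does, by formula \eqref{G} below and density.

\section{A Wiener lemma for operator-valued multipliers}

We begin with three standard facts about an admissible space $\bL$.

(F1) For $\Delta_j=\Phi(2^{-j}D)$ and $\cM\in\{\cM_t,\cM_x\}$,
$$
\Big\|\Big(\sum_j|\Delta_jf|^2\Big)^{1/2}\Big\|_{\bL}\leq N\|f\|_{\bL},\qquad
\Big\|\Big(\sum_j|\cM f_j|^2\Big)^{1/2}\Big\|_{\bL}\leq N\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{\bL}.
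$$
The inequalities for $\Delta_j$ and $\cM_x$ hold in $L_p(v)$ for each $t$, by \cite{Ku} and \cite{AJ}. The one for $\cM_t$ follows from \cite{AJ} and Fubini's theorem if $q=p$. It then follows for all $q$ by extrapolation in $t$ \cite[Theorem 3.9]{CMP}.

(F2) A linear operator with norm at most $N_0$ on $\bL_0$ and at most $N_1$ on $\bL$ has norm at most $N_0^{1-\theta}N_1^\theta$ on $\bL_\theta$. This is complex interpolation \cite[Chapter 5]{BL}.

(F3) If $r>1$ and $v\in A_r$, then $v^a\in A_{\tilde r}$ for all $(a,\tilde r)$ close to $(1,r)$, by the reverse H\"older inequality \cite[Section 7.2]{Gr}. Hence, for $\theta<1$ close to $1$, formula \eqref{scale} defines an admissible space $\bL_{1/\theta}$, and $(\bL_{1/\theta})_\theta=\bL$.

Put $H=L_2(\fR,\fC^\ell)$, so that $\bL_0=L_2(\fR^d,H)$. An \emph{operator symbol} is a bounded, strongly measurable function $T$ from $\fR^d\setminus\{0\}$ to the bounded operators on $H$. It defines an operator $T(D)$ on $\bL_0$ by $\widehat{T(D)f}(\cdot,\xi)=T(\xi)\hat f(\cdot,\xi)$. Let $[T]_{\bL}\in[0,\infty]$ be the least constant such that
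$$
\|T(D)f\|_{\bL}\leq[T]_{\bL}\|f\|_{\bL},\quad f\in\bL\cap\bL_0.
$$
This quantity is subadditive and submultiplicative. By Plancherel's theorem and (F2),
\begin{equation}\label{interp}
[T]_{\bL_\theta}\leq\sup_\xi\|T(\xi)\|^{1-\theta}\,[T]_{\bL}^\theta.
\end{equation}

\begin{lemma}\label{sum}
Let $S_j$, $j\in\bZ$, be uniformly bounded operator symbols. Suppose that $S_j$ vanishes outside $\{2^{j-2}\leq|\xi|\leq2^{j+2}\}$ and that $|S_j(D)f|\leq\cM_t\cM_xf$ a.e.\ for every $f\in\bL_0$. Then $[\sum_jS_j]_{\bL}\leq N(\bL)$.
\end{lemma}

\begin{proof}
Under the unweighted pairing, the dual of $\bL$ is the admissible space $\bL'=L_{q'}(\fR,w^{1-q'};L_{p'}(v^{1-p'}))$. Let $f\in\bL\cap\bL_0$ and $g\in\bL'\cap\bL_0$. Since $S_j(D)=\Delta_jS_j(D)\Delta_j$,
$$
\Big|\sum_j\langle S_j(D)f,g\rangle\Big|\leq
\Big\|\Big(\sum_j|\cM_t\cM_x\Delta_jf|^2\Big)^{1/2}\Big\|_{\bL}
\Big\|\Big(\sum_j|\Delta_jg|^2\Big)^{1/2}\Big\|_{\bL'}.
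$$
By (F1), the right side is at most $N\|f\|_{\bL}\|g\|_{\bL'}$.
\end{proof}

For an operator symbol $T$, put
$$
\Omega_T(\delta):=\sup_{|\xi-\eta|\leq\delta|\xi|}\|T(\xi)-T(\eta)\|.
$$

\begin{thm}\label{wiener}
Let $T$ and its pointwise inverse $T^{-1}$ be operator symbols, and suppose that for all $\xi\neq0$ and $h\in H$
\begin{equation}\label{dom}
|T(\xi)h|+|T(\xi)^{-1}h|\leq K_0\cM_th\quad\text{a.e.}
\end{equation}
There is $c_0=c_0(K_0,\bL)>0$ with the following property. If $K_1\geq1$, $\theta\in[0,1)$, $\delta\in(0,1/4]$ and
$$
[T]_{\bL}\leq K_1,\qquad \Omega_T(\delta)^{1-\theta}K_1^\theta\leq c_0,
$$
then $[T^{-1}]_{\bL_\theta}\leq N(K_0,\bL,\delta)$.
\end{thm}

\begin{proof}
{\bf Part 1}. We invert $T$ on a lacunary sequence of balls. Put $\varepsilon=\delta/4$ and fix $\xi_0$ with $1/2\leq|\xi_0|\leq2$. Take $\chi\in C_0^\infty(B_2(0))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_1(0)$, and set
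$$
\chi_j(\xi)=\chi\big((2^{-j}\xi-\xi_0)/\varepsilon\big).
$$
Since $2\varepsilon\leq1/8$, the supports of the $\chi_j$ are disjoint. On the support of $\chi_j$,
\begin{equation}\label{supp}
2^{j-2}\leq|\xi|\leq2^{j+2},\qquad|\xi-2^j\xi_0|\leq\delta|2^j\xi_0|.
\end{equation}
Moreover, $|\check\chi_j(x)|=(2^j\varepsilon)^d|\check\chi(2^j\varepsilon x)|$. Hence $|\chi_j(D)f|\leq N\cM_xf$, where $N$ \emph{does not depend on} $\varepsilon$, $j$ or $\xi_0$. Define
$$
S(\xi)=\sum_j\chi_j(\xi)T(2^j\xi_0)^{-1},\qquad E=\sum_j\chi_j-ST.
$$
The $j$-th term of $S(D)$ applies $\chi_j(D)$ in $x$ and then the fixed operator $T(2^j\xi_0)^{-1}$ in $t$. Thus \eqref{dom} and Lemma \ref{sum} give
$$
[S]_{\bL}+\Big[\sum_j\chi_j\Big]_{\bL}\leq N(K_0,\bL).
$$
On the other hand,
$$
E(\xi)=\sum_j\chi_j(\xi)T(2^j\xi_0)^{-1}\big(T(2^j\xi_0)-T(\xi)\big),
$$
and $\|T(2^j\xi_0)^{-1}\|\leq NK_0$ by \eqref{dom}. In view of \eqref{supp}, there is $N_1=N_1(K_0,\bL)\geq1$ such that
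$$
[E]_{\bL}\leq N_1K_1,\qquad\sup_\xi\|E(\xi)\|\leq N_1\Omega_T(\delta).
$$

Choose $c_0=1/(2N_1)$. Then $[E]_{\bL_\theta}\leq1/2$ by \eqref{interp}. The hypothesis also gives $\Omega_T(\delta)\leq c_0$, so $\|E(\xi)\|\leq1/2$ for all $\xi$. Consequently
$$
W_{\xi_0}:=\sum_{k\geq0}E^kS=(1-E)^{-1}S
$$
is an operator symbol, and $[W_{\xi_0}]_{\bL_\theta}\leq2[S]_{\bL_\theta}\leq N(K_0,\bL)$. On $\bigcup_j2^jB_\varepsilon(\xi_0)$ we have $\sum_j\chi_j=1$. There $ST=1-E$, that is, $W_{\xi_0}=T^{-1}$.

{\bf Part 2}. We patch the local inverses together. Write $\phi$ as a finite sum of functions $\phi_i\in C_0^\infty(B_\varepsilon(\xi_i))$ with $1/2\leq|\xi_i|\leq2$. This decomposition depends only on $\delta$. By Lemma \ref{sum} and \eqref{interp}, the functions $\pi_i(\xi)=\sum_j\phi_i(2^{-j}\xi)$ satisfy $[\pi_i]_{\bL_\theta}\leq N(\bL,\delta)$. Since $\sum_i\pi_i=1$, Part 1 gives $T^{-1}=\sum_i\pi_iW_{\xi_i}$, and the bound follows.
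\end{proof}

\section{Proof of Theorems \ref{main} and \ref{quant} and their consequences}

For $\lambda>0$ put $P_\lambda=\partial_t+\Lambda+\lambda$ and
$$
R_\lambda(\xi)h(t)=\int_{-\infty}^te^{-(\lambda+|\xi|^\gamma)(t-s)}h(s)ds.
$$
Then $\|R_\lambda(\xi)\|\leq(\lambda+|\xi|^\gamma)^{-1}$, and $R_\lambda(D)$ is the inverse of $P_\lambda:\bH(\bL_0)\to\bL_0$. The following result on the model operator is known; we include its short proof.

\begin{lemma}\label{model}
Let $\bL$ be admissible. Then $[\,|\xi|^\gamma R_\lambda]_{\bL}+[\lambda R_\lambda]_{\bL}\leq N(\bL)$, and for $u\in\bH(\bL_0)\cup\bH(\bL)$
\begin{equation}\label{modelest}
\|P_\lambda u\|_{\bL}\leq\|u_t\|_{\bL}+\|\Lambda u\|_{\bL}+\lambda\|u\|_{\bL}\leq N(\bL)\|P_\lambda u\|_{\bL},
\end{equation}
where infinite values are allowed. The map $P_\lambda:\bH(\bL)\to\bL$ is bijective.
\end{lemma}

\begin{proof}
By scaling and integration by parts in $\xi$, the space-time convolution kernel corresponding to $\phi(2^{-j}\xi)|\xi|^\gamma R_\lambda(\xi)$ is bounded by
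$$
N1_{t>0}\,2^{j\gamma}e^{-(\lambda+c2^{j\gamma})t}\,2^{jd}(1+2^j|x|)^{-d-1},\qquad c=2^{-\gamma-1}.
$$
For $\phi(2^{-j}\xi)\lambda R_\lambda(\xi)$ the same holds with the prefactor $2^{j\gamma}$ replaced by $\lambda$. Both operators are therefore dominated by $N\cM_t\cM_x$, and Lemma \ref{sum} gives the first assertion. Since $u_t=P_\lambda u-\Lambda u-\lambda u$, we get \eqref{modelest} on $\bH(\bL_0)$, and then on $\bH(\bL)$ by density of $\cD$. Thus $P_\lambda$ is injective on $\bH(\bL)$ and has closed range. The range contains the dense set $\bL\cap\bL_0$.
\end{proof}

Regard $\psi(\cdot,\xi)$ as a multiplication operator on $H$, and define
$$
T_\lambda(\xi):=(\partial_t-\psi(\cdot,\xi)+\lambda)R_\lambda(\xi)=1-(\psi(\cdot,\xi)+|\xi|^\gamma)R_\lambda(\xi).
$$
Then
\begin{equation}\label{factor}
u_t-\cA u+\lambda u=T_\lambda(D)P_\lambda u,\quad u\in\bH(\bL_0).
\end{equation}

\begin{lemma}\label{dict}
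Let Assumption \ref{par} hold. Then $T_\lambda$ and $T_\lambda^{-1}$ are operator symbols satisfying \eqref{dom} with $K_0=K_0(K,\kappa)$, and
\begin{equation}\label{Omega}
\Omega_{T_\lambda}(\delta)\leq2\omega(\delta)+N(K)\delta,\quad0<\delta\leq1/2.
\end{equation}
Moreover, the following hold for any admissible $\bL$.

(i) $\cA$ is bounded in $\bL$ if and only if $\sup_\lambda[T_\lambda]_{\bL}<\infty$. In that case $[T_\lambda]_{\bL}\leq N(\bL)K_1$.

(ii) The a priori estimate holds in $\bL$ if and only if $\sup_\lambda[T_\lambda^{-1}]_{\bL}<\infty$.

(iii) If both suprema are finite, then $\cA$ has maximal regularity in $\bL$, with constant $N(\bL)\sup_\lambda[T_\lambda^{-1}]_{\bL}$.
\end{lemma}

\begin{proof}
By Assumption \ref{par}, $y'=(\psi(t,\xi)-\lambda)y$ has no nonzero solution bounded on $\fR$. Hence $\partial_t-\psi(\cdot,\xi)+\lambda$ is a bijection from $W^1_2(\fR)$ to $H$, with inverse
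\begin{equation}\label{G}
G_\lambda(\xi)h(t)=\int_{-\infty}^te^{-\lambda(t-s)}U(t,s,\xi)h(s)ds.
\end{equation}
It follows that
$$
T_\lambda(\xi)^{-1}=(\partial_t+|\xi|^\gamma+\lambda)G_\lambda(\xi)=1+(\psi(\cdot,\xi)+|\xi|^\gamma)G_\lambda(\xi).
$$
The kernels of $|\xi|^\gamma R_\lambda(\xi)$ and $|\xi|^\gamma G_\lambda(\xi)$ are jointly measurable in $(t,s,\xi)$ and bounded by $\kappa^{-1}|\xi|^\gamma e^{-\kappa|\xi|^\gamma|t-s|}$. Together with \eqref{order}, this gives \eqref{dom}.

Next let $|\xi-\eta|\leq\delta|\xi|$, $b=\psi(\cdot,\xi)-\psi(\cdot,\eta)$ and $\mu=|\xi|^\gamma$. The resolvent identity yields
$$
T_\lambda(\eta)-T_\lambda(\xi)=bR_\lambda(\xi)+(|\xi|^\gamma-|\eta|^\gamma)T_\lambda(\eta)R_\lambda(\xi).
$$
The last term has norm at most $N(K)\delta$. For the first, apply the Cauchy--Schwarz inequality and split $(s,\infty)$ into intervals of length $1/\mu$:
$$
\|bR_\lambda(\xi)h\|_H^2\leq\int_{\fR}|h(s)|^2\,\frac1\mu\int_s^\infty e^{-\mu(t-s)}|b(t)|^2dt\,ds
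\leq\omega(\delta)^2\|h\|_H^2\sum_{k\geq0}e^{-k}.
$$
This proves \eqref{Omega}.

If $\cA$ is bounded in $\bL$, then $T_\lambda(D)=1-(\cA+\Lambda)R_\lambda(D)$ and \eqref{modelest} give $[T_\lambda]_{\bL}\leq NK_1$. Conversely, for $u\in\bH(\bL)\cap\bH(\bL_0)$ we have
$$
\|(\cA+\Lambda)u\|_{\bL}\leq(1+[T_\lambda]_{\bL})\|P_\lambda u\|_{\bL},
$$
and letting $\lambda\downarrow0$ completes (i). Assertion (ii) follows from \eqref{modelest} and \eqref{factor}. In (iii), $T_\lambda(D)$ and $T_\lambda^{-1}(D)$ extend to mutually inverse bounded operators on $\bL$, and \eqref{factor} extends to $\bH(\bL)$ by density. It remains to use Lemma \ref{model}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{quant}}]
By Lemma \ref{dict}, $[T_\lambda]_{\bL}\leq N_2K_1$ with $N_2=N_2(\bL)\geq2$. Put $c=c_0/(2N_2)$, where $c_0$ comes from Theorem \ref{wiener}. For $\delta'\leq\min\{\delta,1/4\}$, \eqref{small} and \eqref{Omega} give
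$$
\Omega_{T_\lambda}(\delta')^{1-\theta}(N_2K_1)^\theta\leq c_0/2+(N\delta')^{1-\theta}(N_2K_1)^\theta.
$$
Fix $\delta'$, independent of $\lambda$, so that the right side is at most $c_0$. Theorem \ref{wiener} then bounds $[T_\lambda^{-1}]_{\bL_\theta}$ uniformly in $\lambda$, and \eqref{interp} does the same for $[T_\lambda]_{\bL_\theta}$. Now apply Lemma \ref{dict} (iii).
\end{proof}

For necessity we use an argument of a type familiar from stability theory (cf.\ \cite{Da}).

\begin{lemma}\label{nec}
If $\omega(0+)=0$ and the a priori estimate holds in $\bL_0$, then Assumption \ref{par} holds.
\end{lemma}

\begin{proof}
Let $N_0\geq1$ be the constant in the estimate. Fix $\xi\neq0$ and $y\in C_0^\infty(\fR)$. Apply the estimate to $\hat u(t,\eta)=y(t)\rho^{-d/2}1_{B_\rho(\xi)}(\eta)$ and let $\rho\downarrow0$. Since $\omega(0+)=0$,
$$
|\xi|^\gamma\|y\|_H\leq N_0\|y'-\psi(\cdot,\xi)y+\lambda y\|_H.
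$$
This extends to all $y\in W^1_2(\fR)$ and $\lambda\geq0$. Put
$$
a(t)=|\xi|^{-\gamma}\psi(|\xi|^{-\gamma}t,\xi),\qquad Q_\lambda=\partial_t-a+\lambda,\qquad\nu=1/(2N_0).
$$
Then $|a|\leq K$. Rescaling time, and absorbing the term $\lambda y$ when $-\nu\leq\lambda<0$, we obtain
\begin{equation}\label{Q}
\|y\|_H\leq\nu^{-1}\|Q_\lambda y\|_H,\quad\lambda\geq-\nu.
\end{equation}

Call $\lambda$ \emph{good} if $Q_\lambda:W^1_2(\fR)\to H$ is bijective and, for every $s$, $Q_\lambda^{-1}h$ vanishes on $(-\infty,s)$ whenever $h$ does. Every $\lambda>K$ is good, by a Neumann series around $\partial_t+\lambda$. If $\lambda\geq-\nu$ is good and $|\lambda'-\lambda|<\nu$, then by \eqref{Q} the series $\sum_{k\geq0}(\lambda-\lambda')^kQ_\lambda^{-k-1}$ converges and shows that $\lambda'$ is good. After finitely many steps we find that $-\nu$ is good.

Let $V(t,s)$ be the fundamental matrix of $y'=ay$. For $s\in\fR$ and a unit vector $y_0$, put
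$$
y(t)=\zeta(t-s)e^{\nu(t-s)}V(t,s)y_0.
$$
The function $h=Q_{-\nu}y$ is supported in $[s-1,s]$, and $|h|\leq N(K)$. Both $y$ and $Q_{-\nu}^{-1}h$ solve the same ordinary differential equation and vanish for $t<s-1$, so they coincide. By \eqref{Q} and the equation,
$$
\sup_t|y(t)|\leq N\|y\|_{W^1_2}\leq N(K,N_0).
$$
Thus $|V(t,s)|\leq N(K,N_0)e^{-\nu(t-s)}$ for $t\geq s$. Since $U(t,s,\xi)=V(|\xi|^\gamma t,|\xi|^\gamma s)$, Assumption \ref{par} follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Given $\theta\in[0,1)$, choose $\theta'\in(\theta,1)$, so that $\bL_\theta=(\bL_{\theta'})_{\theta/\theta'}$. Theorem \ref{quant}, applied to $\bL_{\theta'}$ with a small $\delta$, shows that (ii) implies (iii). By definition (iii) implies (i).

Assume (i). Assumption \ref{par} holds by Lemma \ref{nec}, and $\sup_\lambda[T_\lambda^{-1}]_{\bL_{\theta'}}<\infty$ by Lemma \ref{dict} (ii). Since the operators $T_\lambda(\xi)^{-1}$ are uniformly bounded,
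$$
\Omega_{T_\lambda^{-1}}(\delta)\leq N\Omega_{T_\lambda}(\delta)\to0\quad\text{as }\delta\downarrow0,
$$
uniformly in $\lambda$. We can therefore apply Theorem \ref{wiener} to $T_\lambda^{-1}$ and $\bL_{\theta'}$. It gives $\sup_\lambda[T_\lambda]_{\bL_\theta}<\infty$, and (ii) follows from Lemma \ref{dict} (i).
\end{proof}

In the rest of this section $m(t,\xi)=|\xi|^{-\gamma}\psi(t,\xi)$, and scalar multiplier theorems are applied to each entry of $m$.

\begin{proof}[{\bf Proof of Corollary \ref{mult}}]
Let $\bL=L_q(\fR,w;L_p)$. By (F3), for $\theta<1$ close to $1$ the space $\bL_{1/\theta}$ is admissible and its spatial exponent $\tilde p$ satisfies $\sigma_{\tilde p}<\sigma_r$. Duality and the Riesz--Thorin theorem give $\sup_t\|m(t,\cdot)\|_{M_{\tilde p}}<\infty$. Hence $\cA$ is bounded in $\bL_{1/\theta}$, and Theorem \ref{quant} applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{range} (i)}]
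By \eqref{der}, $\omega(\delta)\leq N\delta$ and $|D^\alpha_\xi m|\leq N|\xi|^{-|\alpha|}$ for $|\alpha|\leq n$.

(a) We use the Calder\'on--Torchinsky theorem \cite{CT} in the form of \cite[Theorem 1.1]{GHHN}. If $1<r<\infty$, $d/r<s\leq d/2$ and $\sigma_{p_1}<s/d$, then
$$
\|g\|_{M_{p_1}}\leq N\sup_j\|(1-\Delta)^{s/2}(\phi\,g(2^j\cdot))\|_{L_r}.
$$
Take $s=\min\{n,d/2\}$, $r>d/s$, and $p_1$ with $\sigma_p<\sigma_{p_1}<s/d$. Then $\sup_t\|m(t,\cdot)\|_{M_{p_1}}<\infty$, and Corollary \ref{mult} applies.

(b) We use the Kurtz--Wheeden theorem \cite[Theorem 1]{KW}. If $d/2<n\leq d$, $p>d/n$ and $v\in A_{pn/d}$, then
\begin{equation}\label{KW}
\|g(D)\|_{L_p(v)\to L_p(v)}\leq N\max_{|\alpha|\leq n}\sup_{\xi\neq0}|\xi|^{|\alpha|}|D^\alpha g(\xi)|.
\end{equation}
By (F3), the spatial exponent and weight of $\bL_{1/\theta}$ satisfy the same conditions when $\theta<1$ is close to $1$. Thus $\cA$ is bounded in $\bL_{1/\theta}$, and Theorem \ref{quant} applies.
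\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{levy}}]
The class of symbols \eqref{LK} with a given $K'$ is invariant under $\psi\mapsto\rho^{-\gamma}\psi(t,\rho\,\cdot)$, so it suffices to estimate $\psi$ near the unit sphere. Let $|\xi|=1$ and $|\xi-\eta|\leq\delta\leq1/2$. The integrands in \eqref{LK} at $\xi$ and $\eta$ differ by at most a constant times
$$
\min\{\delta|y|,1\},\qquad\min\{\delta|y|^2,\delta|y|,1\},\qquad\delta\min\{|y|^2,|y|\}
$$
for $\gamma<1$, $\gamma=1$ and $\gamma>1$ respectively. Summing over dyadic shells in $y$ and rescaling, we get
\begin{equation}\label{loglip}
|\psi(t,\xi)-\psi(t,\eta)|\leq N\delta^{\min\{\gamma,1\}}\log(1/\delta)\,|\xi|^\gamma,\quad|\xi-\eta|\leq\delta|\xi|.
\end{equation}
The bound \eqref{order} is obtained in the same way. By \cite[Theorem 2.3 (i)]{DR}, $\|\cA(t)g\|_{L_r}\leq N(r,K')\|\Lambda g\|_{L_r}$ for all $r\in(1,\infty)$. Corollary \ref{mult} now gives the first assertion.

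Let $d=\gamma=1$, and let $\bL$ be any admissible space. For $k\geq1$, define $m_k$ by mollifying the functions $\tau\mapsto m(t,\pm e^\tau)$ at scale $2^{-k}$. By \eqref{order} and \eqref{loglip},
$$
|m_k|\leq N,\qquad|m_k-m|\leq Nk2^{-k},\qquad|\xi\,\partial_\xi m_k|\leq Nk.
$$
Choose $\theta<1$ as in (F3). The operator $(m_{k+1}-m_k)(t,D)$ has norm at most $Nk$ on $\bL_{1/\theta}$, by \eqref{KW} with $n=d=1$. Its norm on $\bL_0$ is at most $Nk2^{-k}$. By (F2), its norm on $\bL$ is at most $Nk2^{-k(1-\theta)}$, which is summable. Since \eqref{KW} also applies to $m_1$, $\cA$ is bounded in every admissible space. Theorem \ref{quant} and (F3) finish the proof.
\end{proof}

\section{Auxiliary results}

From now on $\ell=1$ and $p\neq2$. Put $p_*=\min\{p,p'\}$, so that $\sigma_p=1/p_*-1/2$ and $\|\cdot\|_{M_p}=\|\cdot\|_{M_{p_*}}$. For an absolutely convergent series $Y(\xi)=\sum_{k\in\bZ^d}c_ke^{ik\cdot\xi}$, write
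$$
|Y|_*:=\Big(\sum_k|c_k|^{p_*}\Big)^{1/p_*}.
$$

\begin{lemma}\label{sep}
For every Schwartz function $g\ne0$ there is $a\geq1$ such that, for all such $Y$,
$$
\|Y(aD)g\|_{L_{p_*}}\geq\tfrac12|Y|_*\|g\|_{L_{p_*}}.
$$
In particular, $|Y|_*\leq2\|Y\|_{M_p}$.
\end{lemma}

\begin{proof}
For $j\in\bZ^d$, let $g_j$ be the restriction of $g$ to the cube $aj+[-a/2,a/2)^d$. The terms of $Y(aD)g_j=\sum_kc_kg_j(\cdot+ak)$ have disjoint supports, so $\|Y(aD)g_j\|_{L_{p_*}}=|Y|_*\|g_j\|_{L_{p_*}}$. As $a\to\infty$, we have $\|g_0\|_{L_{p_*}}\to\|g\|_{L_{p_*}}$ and $\sum_{j\neq0}\|g_j\|_{L_{p_*}}\to0$. The triangle inequality gives the first claim. The second follows since dilations preserve the $M_p$-norm.
\end{proof}

\begin{lemma}\label{RS}
For each $J\in\{2,4,8,\dots\}$ there is a real even trigonometric polynomial $Z_J$ with $|Z_J|_*\geq1$ such that
\begin{equation}\label{powers}
\|Z_J^k\|_{M_r}\leq N(d)^kJ^{d\sigma_r-kd\sigma_p},\quad k\geq1,\quad1\leq r\leq\infty,
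\end{equation}
\begin{equation}\label{bern}
\|Z_J(a\,\cdot)\|_{C^s}\leq N(d,s)(aJ)^sJ^{-d\sigma_p},\quad a\geq1,\quad s\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The Rudin--Shapiro polynomial $P(\tau)=\sum_{j=1}^J\pm e^{ij\tau}$ satisfies $|P|\leq\sqrt{2J}$ (see \cite{Ru}). Put
$$
Z_J(\xi)=2J^{-d/p_*}\Re[P(\xi^1)\cdots P(\xi^d)].
$$
This polynomial has $2J^d$ nonzero coefficients, each of modulus $J^{-d/p_*}$. Its frequencies lie in $[-J,J]^d$, and $|Z_J|\leq2^{1+d/2}J^{-d\sigma_p}$. Bernstein's inequality gives \eqref{bern}. The power $Z_J^k$ has at most $(3kJ)^d$ nonzero coefficients. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
\|Z_J^k\|_{M_1}\leq(3kJ)^{d/2}\sup|Z_J|^k.
$$
Interpolation with $\|Z_J^k\|_{M_2}=\sup|Z_J|^k$ and duality give \eqref{powers}.
\end{proof}

Put $O=\{1<|\xi|<2\}$ and $c_1=\||\xi|^\gamma\Phi\|_{M_1}$. Let $\cS_0$ be the set of $g$ with $\hat g\in C_0^\infty(\{1/2<|\xi|<4\})$. Since $\Phi\hat g=\hat g$ for such $g$,
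\begin{equation}\label{band}
\|e^{t\Lambda}g\|_{L_p}\leq e^{c_1|t|}\|g\|_{L_p}\quad(t\in\fR),\qquad\|g\|_{L_p}\leq N\|\Lambda g\|_{L_p}.
\end{equation}

\begin{lemma}\label{glue}
For $k\geq1$, let $z_k(t,\xi)$ be a step function of $t$ with values in $C_0^\infty(O)$ which vanishes for $t\notin[0,\tau_k)$, where $\tau_k\geq1$. Suppose that $|z_k|\leq1/2$ and that the functions $F_k=\exp\int_0^{\tau_k}z_k(t,\cdot)dt$ satisfy
\begin{equation}\label{growth}
\sup_ke^{-c_1\tau_k}\|F_k\|_{M_p}=\infty.
\end{equation}
Choose $\rho_k$ with $\rho_k^\gamma\geq\tau_k$ and $\rho_{k+1}\geq8\rho_k$, and put
\begin{equation}\label{symbol}
\psi(t,\xi)=-|\xi|^\gamma+\sum_{k\geq1}\rho_k^\gamma z_k\big(\rho_k^\gamma(t-k),\xi/\rho_k\big).
\end{equation}
Then \eqref{ell} and \eqref{order} hold with $\kappa=1/2$ and $K=2$. For every $q\in(1,\infty)$ and every fixed $\lambda>0$, the a priori estimate fails in $\bL=L_q(\fR,L_p)$, even when restricted to $u\in\bH(\bL)\cap\bH(\bL_0)$.
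\end{lemma}

\begin{proof}
The $k$-th term in \eqref{symbol} vanishes unless $k\leq t<k+1$ and $\rho_k<|\xi|<2\rho_k$. This gives \eqref{ell} and \eqref{order}. It also shows that all the other terms vanish for $\rho_k/2\leq|\xi|\leq4\rho_k$.

Suppose that the estimate holds for some $\lambda>0$. Apply it to $u(\rho_k^\gamma(t-k),\rho_kx)$, where $u(t,\cdot)\in\cS_0$ for all $t$. With $\mu=\lambda\rho_k^{-\gamma}\leq\lambda/\tau_k$, we get
\begin{equation}\label{rescaled}
\|\Lambda u\|_{\bL}\leq N\|u_t+\Lambda u-z_k(t,D)u+\mu u\|_{\bL},
\end{equation}
where $N$ is independent of $k$. For $g\in\cS_0$, take
$$
\hat u(t,\xi)=\zeta(t)\exp\Big(-\mu t-t|\xi|^\gamma+\int_0^tz_k(r,\xi)dr\Big)\hat g(\xi).
$$
This function is Lipschitz in $t$ and decays exponentially, in every Schwartz seminorm. Hence $u\in\bH(\bL)\cap\bH(\bL_0)$.

The function on the right of \eqref{rescaled} is $\zeta'(t)e^{-\mu t}e^{-t\Lambda}g$, and its norm is at most $N\|g\|_{L_p}$. For $\tau_k\leq t\leq\tau_k+1$ we have $F_k(D)g=e^{\mu t}e^{t\Lambda}u(t)$ and $\mu t\leq2\lambda$. Therefore \eqref{band} and \eqref{rescaled} give
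$$
\|F_k(D)g\|_{L_p}\leq Ne^{c_1\tau_k}\|g\|_{L_p},\quad g\in\cS_0.
$$
Choose $\chi\in C_0^\infty(\{1/2<|\xi|<4\})$ with $\chi=1$ on $O$. Since $F_k=F_k\chi+1-\chi$, we conclude that $\|F_k\|_{M_p}\leq Ne^{c_1\tau_k}$. This contradicts \eqref{growth}.
\end{proof}

\section{Proof of Theorems \ref{range} (ii) and \ref{counter}}

\begin{proof}[{\bf Proof of Theorem \ref{range} (ii)}]
Here $n\leq d\sigma_p$. Fix an open cube $Q\subset O$. Let $\beta\neq0$ be a real smooth function, compactly supported in the translate of $Q$ centered at the origin. Take $a$ from Lemma \ref{sep} for $g=\check\beta$, and put $b_J=\beta Z_J(a\,\cdot)$. By Lemmas \ref{sep} and \ref{RS},
$$
\|b_J\|_{C^n}\leq N,\qquad\|\check b_J\|_{L_{p_*}}\geq c_2:=\tfrac12\|\check\beta\|_{L_{p_*}},\qquad\lim_{J\to\infty}\sup|\check b_J|=0.
$$
Divide $Q$ into $k^d$ equal cubes with centers $\xi_i$, and set
$$
g_k(\xi)=\sum_{i=1}^{k^d}k^{-n}b_{J_i}(k(\xi-\xi_i)),
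$$
where the $J_i$ are chosen below. The terms have disjoint supports, so $\|g_k\|_{C^n}\leq N$ and $|g_k|\leq Nk^{-n}$. The inverse Fourier transform of each term has $L_{p_*}$-norm at least
$$
c_2k^{-n-d+d/p_*}\geq c_2k^{-d/2}.
$$

If $h,h_J\in L_{p_*}$ and $h_J\to0$ uniformly, then integrating separately over a large ball and its complement gives
$$
\liminf_{J\to\infty}\|h+h_J\|_{L_{p_*}}^{p_*}\geq\|h\|_{L_{p_*}}^{p_*}+\liminf_{J\to\infty}\|h_J\|_{L_{p_*}}^{p_*}.
$$
We can therefore choose $J_1,\dots,J_{k^d}$ one after another so that
$$
\|\check g_k\|_{L_{p_*}}\geq\tfrac12k^{d/p_*}c_2k^{-d/2}=\tfrac12c_2k^{d\sigma_p}.
$$
Since $\check g_k=g_k(D)\check\Phi$, it follows that $\|g_k\|_{M_p}\to\infty$.

Discard finitely many $k$ so that $|g_k|\leq1/4$. Apply Lemma \ref{glue} with $\tau_k=1$ and $z_k=1_{[0,1)}(t)\log(1+g_k)$, so that $F_k=1+g_k$. The functions $z_k(t,\cdot)$ are bounded in $C^n$, and hence the symbol \eqref{symbol} satisfies \eqref{der}.
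\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{counter}}]
{\bf Part 1}. We construct symbols for which the estimate fails. Put $\Gamma=4e^{c_1}+2$. By Lemmas \ref{sep} and \ref{RS}, there is $J_0$ such that for all $J\geq J_0$ we have $\Gamma|Z_J|\leq1/2$ and
\begin{equation}\label{exp}
|e^{\Gamma Z_J}|_*\geq\Gamma-1-2\sum_{k\geq2}\frac{(N\Gamma)^k}{k!}J^{-(k-1)d\sigma_p}\geq4e^{c_1}.
\end{equation}
Fix a radial $\beta\in C_0^\infty(O)$ with $0\leq\beta\leq1$ which equals $1$ on a nonempty open set $O'$. Fix $g_0\neq0$ with $\hat g_0\in C_0^\infty(O')$.

We now argue by induction. Given $g_{j-1}$, take the number $a_j$ provided for it by Lemma \ref{sep}. After that, choose any power of two $J_j\geq J_0$, and put
$$
y_j=\Gamma\beta\,Z_{J_j}(a_j\,\cdot),\qquad\hat g_j=e^{y_j}\hat g_{j-1}.
$$
All the $\hat g_j$ belong to $C_0^\infty(O')$, and $\beta=1$ on $O'$. Thus Lemma \ref{sep} and \eqref{exp} give
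$$
\|g_j\|_{L_{p_*}}\geq2e^{c_1}\|g_{j-1}\|_{L_{p_*}}.
$$
Let $\tau_k=k$, and let $z_k(t,\cdot)=y_j$ for $j-1\leq t<j$, $1\leq j\leq k$. Then $F_k(D)g_0=g_k$, so $\|F_k\|_{M_p}\geq(2e^{c_1})^k$. By Lemma \ref{glue}, the real even symbol \eqref{symbol} has property (iii), for every choice of the $J_j$.

{\bf Part 2}. We check (ii). Write this symbol as $-|\xi|^\gamma(1+m(t,\xi))$. For each $t_0$, the function $b=-m(t_0,\cdot)$ is either zero or a dilate of $|\xi|^{-\gamma}y_j$ for some $j$. In the first case (ii) follows from Lemma \ref{model}. In the second, \eqref{powers} gives
\begin{equation}\label{b}
\|b^k\|_{M_r}\leq N_1^kJ_j^{d\sigma_r-kd\sigma_p},\quad k\geq1,\quad1\leq r\leq\infty,
\end{equation}
where $N_1$ is independent of $j,k,r$ and of the choices made in Part 1. For the frozen operator, $T_\lambda=1-b|\xi|^\gamma R_\lambda$. As $b$ does not depend on time, it commutes with $R_\lambda$, and
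$$
T_\lambda^{-1}=\sum_{k\geq0}b^k(|\xi|^\gamma R_\lambda)^k.
$$
For $\bL=L_q(\fR,L_p)$, Lemma \ref{model} and \eqref{b} yield $[T_\lambda]_{\bL}\leq N$ and
$$
[T_\lambda^{-1}]_{\bL}\leq1+\sum_{k\geq1}(N(\bL)N_1)^kJ_0^{-(k-1)d\sigma_p}.
$$
We take $J_0$ so large that this series converges. Then (ii) follows from Lemma \ref{dict} (iii).

{\bf Part 3}. It remains to choose the $J_j$. Let $J$ be the least power of two with $N_1J^{-d\sigma_p}\leq\varepsilon$. For small $\varepsilon$ we have $J\geq J_0$, and $J^{-d\sigma_p}$ is comparable to $\varepsilon$. If all $J_j\geq J$, then \eqref{b} with $k=1$ and $r\in\{2,p\}$ gives (i).

For $\psi_1$ take $J_j=J$ for all $j$. Then \eqref{b} with $k=1$ gives (iv).

For $\psi_2$ take $J_j\geq J$ so large that $(a_jJ_j)^sJ_j^{-d\sigma_p}\leq1$. This is possible because $s<d\sigma_p$ and $a_j$ is fixed before $J_j$. By \eqref{bern}, the functions $|\xi|^{-\gamma}y_j$ are bounded in $C^s$. They are supported in $O$, so (v) follows.
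\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ}
K.~F. Andersen and R.~T. John, \emph{Weighted inequalities for vector-valued maximal functions and singular integrals}, Studia Math. \textbf{69} (1980), 19--31.

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{CT}
A.~P. Calder\'on and A.~Torchinsky, \emph{Parabolic maximal functions associated with a distribution, II}, Adv. Math. \textbf{24} (1977), 101--171.

\bibitem{CK}
J.-H. Choi and I.~Kim, \emph{A weighted $L_p$-regularity theory for parabolic partial differential equations with time-measurable pseudo-differential operators}, arXiv:2205.12463.

\bibitem{CMP}
D.~Cruz-Uribe, J.~M. Martell, and C.~P\'erez, \emph{Weights, extrapolation and the theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem{Da}
R.~Datko, \emph{Uniform asymptotic stability of evolutionary processes in a Banach space}, SIAM J. Math. Anal. \textbf{3} (1972), 428--445.

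\bibitem{DK}
H.~Dong and D.~Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5081--5130.

\bibitem{DR}
H.~Dong and J.~Ryu, \emph{$L_p$-estimates for nonlocal equations with general L\'evy measures}, arXiv:2512.24704.

\bibitem{GV}
C.~Gallarati and M.~Veraar, \emph{Maximal regularity for non-autonomous equations with measurable dependence on time}, Potential Anal. \textbf{46} (2017), 527--567.

\bibitem{GV2}
C.~Gallarati and M.~Veraar, \emph{Evolution families and maximal regularity for systems of parabolic equations}, Adv. Differential Equations \textbf{22} (2017), 169--190.

\bibitem{Gr}
L.~Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

\bibitem{GHHN}
L.~Grafakos, D.~He, P.~Honz\'ik, and H.~V. Nguyen, \emph{The H\"ormander multiplier theorem I: the linear case revisited}, Illinois J. Math. \textbf{61} (2017), 25--35; arXiv:1607.02620.

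\bibitem{Ho}
L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$ spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{Ig}
S.~Igari, \emph{Functions of $L^p$-multipliers}, T\^ohoku Math. J. \textbf{21} (1969), 304--320.

\bibitem{KKL}
I.~Kim, K.-H. Kim, and S.~Lim, \emph{An $L_q(L_p)$-theory for parabolic pseudo-differential equations: Calder\'on-Zygmund approach}, Potential Anal. \textbf{45} (2016), 463--483.

\bibitem{Ku}
D.~S. Kurtz, \emph{Littlewood-Paley and multiplier theorems on weighted $L^p$ spaces}, Trans. Amer. Math. Soc. \textbf{259} (1980), 235--254.

\bibitem{KW}
D.~S. Kurtz and R.~L. Wheeden, \emph{Results on weighted norm inequalities for multipliers}, Trans. Amer. Math. Soc. \textbf{255} (1979), 343--362.

\bibitem{Ru}
W.~Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. \textbf{10} (1959), 855--859.

\bibitem{Wi}
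N.~Wiener, \emph{Tauberian theorems}, Ann. of Math. \textbf{33} (1932), 1--100.

\bibitem{WP}
N.~Wiener and H.~R. Pitt, \emph{On absolutely convergent Fourier-Stieltjes transforms}, Duke Math. J. \textbf{4} (1938), 420--436.

\bibitem{Za}
M.~Zafran, \emph{The spectra of multiplier transformations on the $L_p$ spaces}, Ann. of Math. \textbf{103} (1976), 355--374.

\end{thebibliography}

\end{document}
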